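# Solitons and solitonic vortices in a strip: short proofs, and a repair of the mountain pass bound for wide strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftalion and Nguyen state two main theorems on the Ginzburg–Landau energy in a strip: a classification of the odd minimizers, and the identification of their energy with a mountain pass level. We give a short proof of the first at full strength. We show that the spectral inequality on which their proof of the second rests is false for wide strips. We prove the mountain pass identity for wide strips by a new argument, and give short proofs for subcritical and slightly supercritical widths. On a bounded interval of intermediate widths we do not obtain the sharp lower bound.

## 1. Introduction

Let $\Omega_d=\mathbb R\times(-d,d)$ and, for $u:\Omega_d\to\mathbb R^2$,
$$F_d[u]=\int_{\Omega_d}\tfrac12|\nabla u|^2+\tfrac14(1-|u|^2)^2 .$$
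Put $T=\tanh(x/\sqrt2)$, $S=\operatorname{sech}(x/\sqrt2)$ and $d_0=\pi/\sqrt2$. The soliton is $u_s=(0,T)$. Its energy is $2dE_s$, where $E_s=2\sqrt2/3$.

Let $X_d$ be the set of maps in $u_s+H^1(\Omega_d)$ with $u_1$ even and $u_2$ odd in $x$. Let $Y_d\subset X_d$ consist of the odd maps, so that $u_1$ is odd and $u_2$ is even in $y$. Put $e_d=\inf_{Y_d}F_d$.

Fix a smooth odd nondecreasing $\chi$ with $\chi=\pi/2$ on $[1,\infty)$. Let $\psi^\pm=(\pm\cos\chi(x/n),\sin\chi(x/n))$, with $n$ so large that $F_d[\psi^\pm]<e_d$. The mountain pass level is
$$c_d=\inf_\gamma\max_tF_d[\gamma_t],$$
where $\gamma$ ranges over continuous paths in $X_d$ from $\psi^-$ to $\psi^+$.

### Previous results

Aftalion and Sandier [AS] showed that $e_d$ is attained, by the soliton for small $d$ and by a vortex for large $d$. Aftalion, Gravejat and Sandier [AGS] constructed the branch bifurcating at $d_0$. Aftalion and Nguyen proved the following sharp result [AN, Theorem 1.1]. I know of no other proof of it.

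**Theorem 1.**

1. *If $d\le d_0$, then $u_s$ is the unique minimizer of $F_d$ in $Y_d$.*
2. *If $d>d_0$, then $u_s$ is unstable in $Y_d$ and there are exactly two minimizers, $(\pm U,V)$. On $\overline\Omega_d$ we have $U^2+V^2<1$, $\operatorname{sgn}U=\operatorname{sgn}y$ and $\operatorname{sgn}V=\operatorname{sgn}x$. The only zero of $(\mp U,V)$ is the origin, and it has degree $\pm1$.*

Their second theorem [AN, Theorem 1.3] asserts that $c_d=e_d$ for all $d$, and that $\frac1{16}\le c_d<F_d[u_s]$ for $d>d_0$. For $d>d_0$ they derive $c_d\ge e_d$ from the following claim [AN, (1.12) and Lemma 2.11], in which $W=1-U^2-V^2$:
$$\int_{\Omega_d}|\nabla g|^2-Wg^2\ge0\quad\text{for all }g\in H^1(\Omega_d)\text{ with }\int_{\Omega_d} Wg=0. \tag{$*$}$$

### What is new

We first prove Theorem 1 in about a page (Sections 2 and 3). Existence follows from one pointwise bound, and uniqueness from convexity. This removes Ekeland's principle, the asymptotic analysis at infinity, the Hopf lemma and the capacity argument used in [AN]. We then prove two further statements.

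**Theorem 2.**

1. *For every $d$, some admissible path has maximal energy exactly $e_d$. Hence $c_d\le e_d$.*
2. *If $d\le d_0$, then $c_d=F_d[u_s]$. If $d>d_0$, then $4\pi/3\le c_d<F_d[u_s]$.*
3. *There are $d_1>d_0$ and $d_2<\infty$ such that $c_d=e_d$ whenever $d\le d_1$ or $d\ge d_2$.*

**Proposition 3.** *For all large $d$, $(*)$ is false. It remains false if $\int Wg=0$ is replaced by any other single linear constraint.*

The gap in [AN] is in the proof of Lemma 2.13. A function $P=U-c\phi$, with $\phi$ even in $y$, is used there as a Neumann eigenfunction on $\{0<y<2d\}$. However, $\partial_yP=\partial_yU\ne0$ on $y=0$. Their perturbative argument near $d_0$ is not affected. To my knowledge, Section 6 is therefore the first valid proof of $c_d=e_d$ for wide strips.

**What is not proved.** I do not prove $c_d\ge e_d$ for $d_1<d<d_2$, and I do not compute $d_1$ or $d_2$. This is the only part of [AN, Theorems 1.1 and 1.3] not established here. In view of the gap, it appears to be open.

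### Sources of ideas

The use of (1) and (2) below follows [INSZ] and [AN]. Lemma 4 and the translation of the vortex in Section 4 come from [AN]; we reprove what we use. The convexity (3) is that of Benguria, Brezis and Lieb [BBL]. The proof of Lemma 5(b) adapts Brezis and Oswald [BO]. Division by the modulus goes back to Lassoued and Mironescu [LM]. Lemma 6 was suggested by the brake orbits of Alessio and Montecchiari [AM].

## 2. Three identities

**Expansion.** Suppose $u\in X_d$ solves $-\Delta u=Wu$, where $W=1-|u|^2$, with Neumann boundary conditions. Put $Q(g)=\int|\nabla g|^2-Wg^2$. For $v=u+w\in X_d$,
$$F_d[v]-F_d[u]=\tfrac12Q(w_1)+\tfrac12Q(w_2)+\tfrac14\int(|v|^2-|u|^2)^2. \tag{1}$$

**Picone's identity.** If $\phi>0$ and $-\Delta\phi=P\phi$, then
$$|\nabla g|^2-Pg^2=\phi^2|\nabla(g/\phi)|^2+\operatorname{div}(g^2\nabla\phi/\phi). \tag{2}$$
We also integrate (2) up to lines on which both $\phi$ and $g\in H^1$ vanish. Such a $g$ is a limit of functions vanishing near those lines. The lines therefore contribute no boundary term, and the integrated identity holds with "$\ge$".

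Since $-T''=S^2T$ and $-S''=(S^2-\frac12)S$, every $g\in H^1(\mathbb R)$ satisfies
$$\int g'^2-S^2g^2\ge0\quad\text{if }g(0)=0, \tag{2a}$$
$$\int g'^2-S^2g^2\ge-\tfrac12\int g^2 . \tag{2b}$$

**Mixing.** Given maps $u,v$ and $t\in[0,1]$, put $m_i=\sqrt{(1-t)u_i^2+tv_i^2}$. Writing $\varepsilon$ for the energy density, we have almost everywhere
$$(1-t)\varepsilon(u)+t\varepsilon(v)-\varepsilon(m)=t(1-t)\Big[\sum_i\frac{|u_i\nabla v_i-v_i\nabla u_i|^2}{2m_i^2}+\frac{(|u|^2-|v|^2)^2}4\Big]. \tag{3}$$
A quotient is read as $0$ where $m_i=0$.

## 3. Proof of Theorem 1

Part 1 is a special case of the next lemma.

**Lemma 4.** *Let $d\le d_0$, $v\in X_d$ and $\int_{-d}^dv_1(0,y)\,dy=0$. Then $F_d[v]\ge F_d[u_s]$, with equality only for $v=u_s$.*

*Proof.* Use (1) with $u=u_s$, and let $\bar w_1(x)$ be the $y$-average of $w_1$. Then $Q(w_1)=Q(\bar w_1)+Q(w_1-\bar w_1)$. By (2a), $Q(w_2)\ge0$ and $Q(\bar w_1)\ge0$. By (2b) and the Poincaré inequality in $y$, whose constant is $(\pi/2d)^2\ge\frac12$, also $Q(w_1-\bar w_1)\ge0$.

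Equality forces $|v|=|T|$, and then $\int|\nabla v|^2=\int|\nabla|v||^2$. So $v/|v|$ is constant on $x>0$, and $v=u_s$. ∎

Now let $d>d_0$.

**Instability.** For $g=S\sin(\pi y/2d)$, the second variation at $u_s$ in the direction $(g,0)$ is $\big((\pi/2d)^2-\frac12\big)\int g^2<0$. In particular $e_d<F_d[u_s]$.

**Existence.** Let $G=(0,\infty)\times(0,d)$. Restriction identifies $Y_d$ with the maps in $(0,1)+H^1(G)$ such that $u_1=0$ on $y=0$ and $u_2=0$ on $x=0$.

Taking absolute values of the components and projecting onto the unit disc do not increase the energy. So some minimizing sequence has $u_i\ge0$ and $|u|\le1$ on $G$. The Poincaré inequality in $y$ bounds $u_1$ in $L^2$, and
$$0\le1-u_2\le1-u_2^2\le(1-|u|^2)+u_1$$
bounds $1-u_2$ in $L^2$. Hence a subsequence converges weakly in $(0,1)+H^1(G)$ to a minimizer $u=(U,V)$.

**Signs.** Reflect each component oddly across its Dirichlet side and evenly across the other sides, repeatedly. This extends $u$ to a bounded, hence smooth, solution of $-\Delta u=Wu$ on $\mathbb R^2$ with $W\ge0$. We keep this extension from now on.

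If $U\equiv0$, then (1) at $u_s$ and (2a) give $e_d\ge F_d[u_s]$, which is false. The strong maximum principle now gives $U>0$ for $0<y<2d$ and $V>0$ for $x>0$. It also gives $W>0$, because $W(0)=1$ and
$$-\Delta W+2|u|^2W=2|\nabla u|^2 . \tag{4}$$
On small circles about the origin, $(-U,V)\cdot(-y,x)>0$. So $(-U,V)$ has degree $1$ and $(U,V)$ has degree $-1$.

**Uniqueness.** Let $v$ be any minimizer. Mixing $u$ and $v$ on $G$ with $t=\frac12$ gives an admissible map, so the right side of (3) vanishes. Thus $v=(a_1U,a_2V)$ with constants $a_i$, and $|v|=|u|$. The condition at infinity gives $a_2=1$, and then $a_1=\pm1$. ∎

## 4. Proof of Theorem 2, parts 1 and 2

Let $u=(U,V)$ if $d>d_0$, and $u=u_s$ otherwise. Its energy density is $2d$-periodic in $y$. So the translates $u^t(x,y)=u(x,y+t)$, $|t|\le d$, form a path in $X_d$ of constant energy $e_d$.

On $x>0$, both $u^d$ and $\psi^+$ have nonnegative components. Mixing them there, and extending by symmetry, joins $u^d$ to $\psi^+$. This path is continuous in $X_d$ by dominated convergence, and its energy is at most $e_d$ by (3). Changing the sign of its first component joins $u^{-d}$ to $\psi^-$. This proves part 1.

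Every admissible path contains a map $v$ with $\int v_1(0,y)\,dy=0$. If $d\le d_0$, Lemma 4 gives $F_d[v]\ge F_d[u_s]$. If $d>d_0$, apply Lemma 4 to $\tilde v(z)=v(dz/d_0)$:
$$F_d[v]\ge F_{d_0}[\tilde v]\ge2d_0E_s=4\pi/3 .$$
With part 1 and Theorem 1, this proves part 2. ∎

## 5. The limit $d\to\infty$, and the failure of $(*)$

We use one classical result [HH]. The equation
$$f''+f'/r-f/r^2+(1-f^2)f=0$$
has a smooth solution with $f(0)=0$, $0<f<1$ on $(0,\infty)$, and $r^2(1-f^2)\to1$ at infinity. It gives the entire solution $u_\infty=f(r)(y,x)/r$. We shall need the bound
$$f\ge k:=r/\sqrt{r^2+4}. \tag{5}$$
To prove it, compute $-k''-k'/r+k/r^2=\frac{r^2+16}{(r^2+4)^2}k\le(1-k^2)k$. Hence $Z=r(fk'-kf')$ satisfies $Z'\ge rfk(k^2-f^2)$. On a maximal interval where $k>f$, the function $Z$ starts nonnegative and increases, so $k/f$ increases. The interval is then unbounded, which contradicts $k/f\to1$.

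**Lemma 5.** *Let $u=(U,V)$ be the minimizer for $d>d_0$.*

*(a) $W(z)+|\nabla u(z)|\to0$ as $|z|\to\infty$ with $z\in\overline\Omega_d$, uniformly in $d$.*

*(b) As $d\to\infty$, $u\to u_\infty$ smoothly on compact sets.*

*Proof.* Since $u$ is an entire solution with $|u|\le1$, each of its derivatives is bounded independently of $d$. Take $Q$ over $\mathbb R^2$. By (2), $Q(g)\ge0$ for compactly supported $g$ vanishing on $\{x=0\}$ or on $\{y\in2d\mathbb Z\}$.

(a) The open disc $B(z,|z|/2)$ misses one of these two sets. A logarithmic cutoff gives $\int_{B(z,1)}W\le2\pi/\log(|z|/2)$. By the derivative bounds, $W(z)$ and $\Delta W(z)$ tend to $0$ uniformly. Now use (4).

(b) Let $v$ be a subsequential limit. Its form $Q_v$ is nonnegative on compactly supported functions vanishing on either axis. Write $Q_\infty$ for the form of $u_\infty$. For a cutoff $\eta$, the two equations give
$$\sum_i\big[Q_v(\eta u_{\infty,i})+Q_\infty(\eta v_i)\big]+\int\eta^2(|v|^2-f^2)^2=\int|\nabla\eta|^2(|v|^2+f^2).$$
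Take $\eta=1$ on growing discs, with $\int|\nabla\eta|^2\to0$. All terms on the left are nonnegative, so $|v|=f$. Applying (2) to $Q_\infty(\eta v_i)$ shows that $v_i=a_iu_{\infty,i}$ on the positive quadrant, with constants $a_i\ge0$. Hence $a_1=a_2=1$. ∎

*Proof of Proposition 3.* Let $g_j=\sin(\frac12\log r)$ for $2\pi j\le\log r\le2\pi(j+1)$, and $g_j=0$ elsewhere. Since $r^2(1-f^2)\to1$,
$$Q_\infty(g_j)\to2\pi^2(\tfrac14-1)<0\qquad(j\to\infty).$$
Fix two large values of $j$. By Lemma 5(b), for all large $d$ the form $Q$ is negative definite on the plane spanned by these two functions. That plane contains a nonzero element of the kernel of any linear functional. ∎

The analogous loss of positivity for the vortex in a disc is known; see the introduction of [IN].

## 6. The lower bound for wide strips

By Proposition 3, the last term of (1) cannot be discarded. We first show that a sign condition on the axis $x=0$ may be imposed at no cost. This lets the last term control the region away from the vortex. A spectral inequality is then needed only on a region of fixed size.

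### 6.1 Three lemmas

**Lemma 6.** *Let $0<b<d$, and let $\nu$ be positive and continuous on $[-b,b]$. Let $\mathcal Z$ be the set of continuous $v\in X_d$ with*
$$\int_{-b}^b\nu(y)\,v_1(0,y)\,dy=0,\qquad y\,v_1(0,y)\ge0\ \text{ for }|y|\ge b .$$
*Then $c_d\ge\inf_{\mathcal Z}F_d$.*

*Proof.* Let $\gamma$ be an admissible path. Reflect evenly across $y=\pm d$ and mollify in $y$. This fixes $\psi^\pm$ and changes the maximal energy arbitrarily little. So we may assume that $(t,y)\mapsto\gamma_t(\cdot,y)-u_s\in H^1(\mathbb R)$ is continuous.

*Step 1: balance.* Let $E(t,y)$ be the one-dimensional Ginzburg–Landau energy of $\gamma_t(\cdot,y)$. If $\gamma_{t,1}(0,y)=0$, this slice vanishes at $x=0$. Then $E(t,y)\ge E_s$, by (2a) and the one-dimensional form of (1). Therefore
$$\Phi(t,y)=\operatorname{sgn}\big(\gamma_{t,1}(0,y)\big)\,\big(E_s-E(t,y)\big)_+$$
is continuous. It is nonpositive at $\psi^-$ and nonnegative at $\psi^+$. So for some $t$,
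$$\max_y\Phi=-\min_y\Phi=:E_s-\mu .$$
Put $v=\gamma_t$. All its slices have energy $E\ge\mu$. If $\mu=E_s$, then $F_d[v]\ge F_d[u_s]$, and we are done because $u_s\in\mathcal Z$. Otherwise there are $y_\pm$ at which $E=\mu$ and $\pm v_1(0,y_\pm)>0$. Reflecting in $y$ if necessary, assume $y_-<y_+$.

*Step 2: extend.* Define $\hat v$ on $\mathbb R^2$ to be $v$ for $y_-\le y\le y_+$, to be $v(x,y_+)$ above this range, and to be $v(x,y_-)$ below it. For any interval $I$ of length $2d$, its energy on $\mathbb R\times I$ is
$$2d\mu+\int_{I\cap[y_-,y_+]}\Big(\tfrac12\|\partial_yv\|_{L^2(\mathbb R)}^2+E-\mu\Big)dy\le F_d[v], \tag{6}$$
since the integrand is nonnegative on all of $(-d,d)$.

*Step 3: change signs.* Consider the nodal domains of $\hat v_1$ in the closed half-plane $x\ge0$. Let $N$ be the one containing $(0,y_+)$, and put $a=\inf\{y:(0,y)\in N\}$. Then $y_-<a<y_+$ and $\hat v_1(0,a)=0$.

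No nodal domain contains points $(0,y_1)$ and $(0,y_2)$ with $y_1<a<y_2$. Indeed, such a domain would differ from $N$, so $y_2<y_+$. A path in it joining these points would then cross a path in $N$ from some $(0,a')$, with $a<a'<y_2$, to $(0,y_+)$.

Replace $\hat v_1$ by $|\hat v_1|$ on the domains meeting $\{0\}\times(a,\infty)$, and by $-|\hat v_1|$ on all the others. Extend it evenly in $x$. Changing signs on nodal domains preserves continuity, Sobolev regularity and the energy density. We now have $(y-a)\,\hat v_1(0,y)\ge0$ for all $y$.

*Step 4: slide.* The integral $\int_{-b}^b\nu(y)\hat v_1(0,y+\lambda)\,dy$ is nonpositive at $\lambda=a-b$ and nonnegative at $\lambda=a+b$. Choose a zero $\lambda$ between these values. Then $\hat v(x,y+\lambda)$, restricted to $\Omega_d$, belongs to $\mathcal Z$. By (6) its energy is at most $F_d[v]$. ∎

**Lemma 7.** *Let $\xi\in H^1((-\frac\pi2,\frac\pi2);\mathbb R^2)$ satisfy $\xi_2(\pm\frac\pi2)=0$ and $\pm\xi_1(\pm\frac\pi2)\ge0$. Then*
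$$J(\xi):=\int|\xi'|^2-|\xi|^2+25(1-|\xi|^2)^2\ge0 .$$

*Proof.* Put $s=|\xi|$. If $\min s\ge0.2$, the argument $\alpha$ of $\xi$ changes by at least $\pi$. Since $|\xi'|^2\ge s^2\alpha'^2\ge2|\alpha'|-s^{-2}$,
$$J\ge\int2-s^{-2}-s^2+25(1-s^2)^2=\int(25-s^{-2})(1-s^2)^2\ge0 .$$
If $\max s\le0.9$, then $25(1-s^2)^2\ge s^2$ pointwise.

In the remaining case $s$ runs through $[0.2,0.9]$. Using $s^2\le\frac54+(1-s^2)^2$, we get
$$J\ge\int\big[s'^2+24(1-s^2)^2\big]-\tfrac{5\pi}4\ge2\sqrt{24}\int_{0.2}^{0.9}(1-s^2)\,ds-\tfrac{5\pi}4>4.5-3.93>0 .\qquad∎$$

**Lemma 8.** *Let $B$ be a quadratic form that is negative definite on no plane. Suppose $B(\zeta)=0$ and $B(\zeta,\cdot)\not\equiv0$. Then $B(\zeta,p)=0$ implies $B(p)\ge0$.*

*Proof.* If $B(p)<0$, then $B\ge0$ on the $B$-orthogonal complement of $p$. This complement contains $\zeta$, so $B(\zeta,\cdot)$ vanishes on it by Cauchy–Schwarz. It also vanishes at $p$, hence everywhere, a contradiction. ∎

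### 6.2 Cutting along a streamline

For $x\ge0$, $|y|\le d$ and $(x,y)\neq0$, write $u=(U,V)=\rho(\sin\theta,\cos\theta)$ with $|\theta|\le\pi/2$. On $x=0$ we have $\theta=\frac\pi2\operatorname{sgn}y$. The equation gives
$$-\Delta\rho=(W-|\nabla\theta|^2)\rho,\qquad\operatorname{div}j=0,\qquad j:=V\nabla U-U\nabla V=\rho^2\nabla\theta .$$
The last formula also defines $\nabla\theta$ for $x<0$.

Let $h(x,y)=-\int_y^dj_1(x,y')\,dy'$, so that $\nabla h=(-j_2,j_1)$. The function $h$ is smooth and even in each variable. It vanishes on $y=\pm d$, and tends to $0$ as $|x|\to\infty$ by Lemma 5(a).

Put $R=7.5$. By Lemma 5(b), $\nabla h\to-f^2(x,y)/r^2$ locally as $d\to\infty$. So for large $d$, the level curve $\Gamma$ of $h$ through $(R,0)$ is closed and symmetric in both axes, and it converges smoothly to the circle $r=R$. Let $D$ be its interior, which meets $x=0$ in a segment $|y|<b$.

By (5), $r^2f^2>52$ for $r\ge R$. Both parts of Lemma 5 then give, for large $d$,
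$$\rho^2\ge50|\nabla\theta|^2\quad\text{on }\Omega_d\setminus D. \tag{7}$$

Apply Lemma 6 with $\nu(y)=\partial_xV(0,y)$, which is even, and positive by the Hopf lemma. It suffices to show $F_d[v]\ge F_d[u]$ for $v\in\mathcal Z$.

Put $w=v-u$. Outside $D$ put $\omega=w/\rho$ and $\xi=v/\rho$. By (1), and (2) with $\phi=\rho$ outside $D$,
$$2(F_d[v]-F_d[u])\ge B(w_1)+B(w_2)+I, \tag{8}$$
where, with $n$ the outer normal of $D$,
$$B(g)=\int_D\big(|\nabla g|^2-Wg^2\big)-\int_\Gamma\frac{\partial_n\rho}{\rho}\,g^2,$$
$$I=\int_{\Omega_d\setminus D}\rho^2\big(|\nabla\omega|^2-|\nabla\theta|^2|\omega|^2\big)+\tfrac12\rho^4(1-|\xi|^2)^2 .$$
We show that the three terms on the right of (8) are nonnegative.

### 6.3 The outer term

By symmetry we may work in $x\ge0$. Where $\nabla h=0$ we have $\nabla\theta=0$, and the integrand of $I$ is nonnegative.

By Sard's theorem, almost every level set of $h$ in $\Omega_d\setminus D$ is a compact regular curve without boundary. It meets $x=0$ orthogonally, and $\theta$ is strictly monotone along it. Its part in $x\ge0$ therefore consists of arcs with both ends on $x=0$, along which $\theta$ runs from $-\pi/2$ to $\pi/2$.

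Parametrize these arcs by $\theta$. For almost every level, $\xi$ is $H^1$ on them. It satisfies the end conditions of Lemma 7 because $v\in\mathcal Z$. Since $\omega=\xi-(\sin\theta,\cos\theta)$ and $\xi_2=0$ at both ends, integration by parts gives
$$\int\big(|\omega'|^2-|\omega|^2\big)d\theta=\int\big(|\xi'|^2-|\xi|^2\big)d\theta .$$
Moreover $|\nabla\omega|\ge|\nabla\theta||\omega'|$ and $dh\,d\theta=\rho^2|\nabla\theta|^2dx\,dy$. The coarea formula, (7) and Lemma 7 now give
$$I\ge2\int dh\sum_{\text{arcs}}J(\xi)\ge0 .$$

### 6.4 The inner terms

On $\Gamma$ we have $\partial_n\theta=0$. So $U$ and $V$ both satisfy the boundary condition $\partial_n\phi=(\partial_n\rho/\rho)\phi$. By (2), $B(g)\ge0$ whenever $g$ is odd in $x$ or odd in $y$. Hence $B(w_2)\ge0$ and $B(w_1)\ge B(p)$, where $p$ is the part of $w_1$ that is even in $y$.

Let $H$ be the space of functions in $H^1(D)$ that are even in both variables. It contains $p$ and $|V|$. Integration by parts gives
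$$B(|V|,g)=-2\int_{-b}^b\nu(y)\,g(0,y)\,dy. \tag{9}$$
Thus $B(|V|)=0$ and $B(|V|,1)\ne0$. Also $B(|V|,p)=0$, since $v\in\mathcal Z$ and $U$ is odd in $y$. By Lemma 8, it remains to show that the second eigenvalue of $B$ on $H$, relative to $L^2(D)$, is positive.

Pull $B$ back to the disc $r<R$ by symmetric diffeomorphisms tending to the identity. The coefficients converge uniformly as $d\to\infty$, so the eigenvalues converge by the min–max principle. It therefore suffices to show that
$$B_\infty(g)=\int_{r<R}\big(|\nabla g|^2-(1-f^2)g^2\big)-\int_{r=R}\frac{f'}f\,g^2$$
is positive definite on a hyperplane of the functions even in both variables. We take those with zero mean on the circle $r=2.4$, and separate Fourier modes in the polar angle $\vartheta$.

*Modes $g(r)\cos2l\vartheta$ with $l\ge1$.* We have $B_\infty(g\cos2l\vartheta)>B_\infty(g\cos\vartheta)\ge0$. The last inequality holds by (2), because $g\cos\vartheta$ is odd in $x$.

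*Radial $g$ with $g(2.4)=0$.* The first zero of the Bessel function $J_0$ exceeds $2.4$. So the first Dirichlet eigenvalue of the disc $r<2.4$ exceeds $1$, and the contribution of this disc is positive definite.

On the remaining annulus put $g=f\omega$ and $\tau=\log(r/2.4)\in[0,L]$, where $L<1.14$. By (5), $f^2>0.59$ there. By (2) and Wirtinger's inequality, the contribution of the annulus, including the boundary term, is
$$2\pi\int_0^Lf^2(\omega_\tau^2-\omega^2)\,d\tau\ge2\pi\Big(0.59\,\frac{\pi^2}{4L^2}-1\Big)\int_0^L\omega^2\,d\tau .$$
The bracket exceeds $0.1$.

Thus $c_d\ge e_d$ for all large $d$. ∎

## 7. Widths slightly above $d_0$

As $d\downarrow d_0$, the maps $u(dz/d_0)$ have $F_{d_0}$-energy at most $e_d<2dE_s$. They form a minimizing sequence in $Y_{d_0}$. The compactness argument of Section 3 and Theorem 1(1) show that they converge weakly to $u_s$. By the derivative bounds, $u\to u_s$ smoothly on compact sets.

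Every admissible path contains a map $v=u+w$ with $\int_{-d}^d\partial_xV(0,y)\,v_1(0,y)\,dy=0$. By (1) and (2), it suffices to prove $Q(p)\ge0$, where $p$ is the part of $w_1$ that is even in $y$. Identity (2) with $\phi=|V|$ on $|x|>2$ gives
$$Q(p)\ge B(p):=\int_{\Omega_d\cap\{|x|<2\}}\big(|\nabla p|^2-Wp^2\big)-\int_{\Omega_d\cap\{|x|=2\}}\frac{\partial_nV}{V}\,p^2 .$$
Formula (9) holds for this form with $b=d$. As in Section 6.4, we need only check that its second eigenvalue on functions even in both variables is positive in the limit $d=d_0$, $u=u_s$.

On the mode $g(x)\cos(\sqrt2\,ly)$, the limit form is a positive multiple of
$$\int_0^2\big[g'^2+(2l^2-S^2)g^2\big]-\frac{T'(2)}{T(2)}\,g(2)^2 .$$
For $l\ge1$ this is positive definite, since $T'(2)/T(2)<\frac12$ and $g(2)^2\le2\int_0^2(g'^2+g^2)$.

For $l=0$ it is nonnegative when $g(0)=0$, by (2), so at most one eigenvalue is negative. Zero is not an eigenvalue: the boundary condition at $2$ would make an eigenfunction a multiple of $T$, whereas $T'(0)\ne0$.

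Hence $c_d\ge e_d$ for $d$ near $d_0$. Together with Sections 4 and 6, this completes the proof of Theorem 2. ∎
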